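# Jacobi's condition without a gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quittner gave necessary conditions and sufficient conditions for local minimizers of one-dimensional variational problems with fixed and free endpoint components. Like all criteria based on the second variation, they give no answer when that variation is nonnegative and degenerate. We close this gap in every dimension and for every order of degeneracy. For analytic Lagrangians and a fixed right end, an extremal is a local minimizer if and only if no neighbouring extremal satisfying the left boundary conditions meets it at an interior point. The same statement, with a suitable meeting condition, holds for free and coupled ends. For $C^3$ Lagrangians we give a second necessary and sufficient criterion. We also decide the stability of the twisted rod at the critical load for nine sets of boundary conditions.

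## 1. Setting and previous results

Let
$$\Phi(u)=\int_a^b f(x,u,u')\,dx,\qquad u\in C^1([a,b],\mathbb R^N),\qquad f=f(x,u,v)\in C^3 .$$
Fix an extremal $u^0$ and subspaces $V_a,V_b\subset\mathbb R^N$. A function $u=u^0+q$ is *admissible* if $q(a)\in V_a$ and $q(b)\in V_b$. A superscript $0$ means evaluation along $u^0$. Throughout we assume, as in [Q],
$$f^0_{vv}>0\ \text{ on }[a,b],\qquad f_v^0(a)\perp V_a,\qquad f_v^0(b)\perp V_b .$$

Weak and strong minimizers are local minimizers in the $C^1$ and $C^0$ norms respectively. We write $\|\cdot\|$ for the $W^{1,2}$ norm. A weak minimizer has *order* $k\ge2$ if $\Phi(u^0+q)-\Phi(u^0)\ge m\|q\|^k$ for all admissible $C^1$-small $q$. The letters $m,M,C$ denote positive constants.

Put
$$L(x,q,v)=f(x,u^0+q,(u^0)'+v)-f^0-f^0_u\cdot q-f^0_v\cdot v .$$
For admissible functions, $\Phi(u^0+q)-\Phi(u^0)=\int_a^bL(x,q,q')\,dx$. The momentum of $q$ is $p=L_v(x,q,q')$.

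For small $\xi\in\mathbb R^N$, let $q(x,\xi)$ be the extremal of $L$, with momentum $p(x,\xi)$, such that $q(a,\xi)$ and $p(a,\xi)$ are the orthogonal projections of $\xi$ onto $V_a$ and $V_a^\perp$. These are all the nearby extremals that satisfy the constraints and natural boundary conditions at $a$. Set
$$Y(x)=q_\xi(x,0),\qquad Z(x)=p_\xi(x,0),\qquad D=\det Y .$$
Let $P$ be the orthogonal projection onto $V_b$, and let $Q=I-P$.

**Quittner's theorem** [Q, Theorem 8] says the following, for coordinate subspaces $V_a,V_b$.

* $u^0$ is not a weak minimizer if $D$ vanishes in $(a,b)$, or if $Z(b)\xi\cdot Y(b)\xi<0$ for some $\xi$ with $Y(b)\xi\in V_b$, or if $Y(b)\xi=0\ne PZ(b)\xi$ for some $\xi$.
* $u^0$ is a strict weak minimizer if $D\neq0$ on $(a,b]$ and $Z(b)\xi\cdot Y(b)\xi>0$ for all $\xi\ne0$ with $Y(b)\xi\in V_b$.

The sign of the second variation is completely understood for general boundary conditions. See [Ze, Zz], the survey [HZ] and, for the periodic problem, [F]. This theory cannot decide the degenerate case. For that case, the best results known to me are these.

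* For $N=1$, fixed ends and analytic $f$, the classical theory of envelopes (Kneser, Osgood) decides minimality [B, pp. 357–369]. Hahn reduced the case $N=2$ to a degenerate analytic function of two variables, and Morse studied the envelope in higher dimensions. I rely here on the introduction of [Mo].
* Bressan, Mazzola and Nguyen [BMN] prove a third-order necessary condition at a conjugate endpoint, in a control setting.
* Conjugate and focal points are bifurcation points [PPT, Lu]. Lu also proves alternatives of Rabinowitz type [R] there.
* Lyapunov–Schmidt reduction or broken extremals transfer the question to an implicitly defined function of finitely many variables. Isolated minimizers persist under suitable deformations [BEK].

## 2. New results

Fix $\Lambda>0$ such that $\Lambda|z|^2>f^0_{uu}(x)z\cdot z$ for all $x$ and all $z\in V_b\setminus\{0\}$.

**Definition.** The extremal $q(\cdot,\xi)$ *returns* at $c\in(a,b]$ if
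$$q(c,\xi)\in V_b,\qquad Pp(c,\xi)+\Lambda(b-c)\,q(c,\xi)=0 .$$

For a fixed right end ($V_b=\{0\}$), this just says that the extremal meets $u^0$ at $c$. In general it is a nonlinear variant of the coupled points of [Ze, Zz].

We say that **(A)** holds if $L$ extends continuously to $[a,b]\times U$, holomorphically in $(q,v)$, for some neighbourhood $U$ of $0$ in $\mathbb C^{2N}$. Every real analytic $f$ satisfies (A).

**Theorem 1.** *Each implication below holds for $f\in C^3$. Under* (A), *each is an equivalence.*

* **(a)** *If no extremal with small $\xi\neq0$ returns in $(a,b)$, then $u^0$ is a weak minimizer.*
* **(b)** *If no extremal with small $\xi\ne0$ returns in $(a,b]$, then $u^0$ is a strict weak minimizer.*
* **(c)** *If the following two conditions hold for all small $\xi\ne0$, then $u^0$ is a strict weak minimizer:*
  * (c1) $q(x,\xi)\ne0$ *for all* $x\in(a,b]$;
  * (c2) *if $q(b,\xi)\in V_b$, then $Pp(b,\xi)\neq-\lambda q(b,\xi)$ for all $\lambda\ge0$.*

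Part (c) is the nonlinear counterpart of Quittner's sufficient condition. The converses fail for $C^\infty$ Lagrangians (Section 6).

The next criterion needs no analyticity. For $K\ge0$ put
$$G_K(\xi)=\int_a^bL\big(x,q(x,\xi),q'(x,\xi)\big)\,dx-p(b,\xi)\cdot Qq(b,\xi)+K|Qq(b,\xi)|^2 .$$
This is an augmented Lagrangian in the style of Hestenes and Fletcher, with the terminal momentum as multiplier. Evaluating it requires only an initial value problem.

**Theorem 2.** *Let $f\in C^3$. Then $u^0$ is a weak minimizer if and only if*

* (J1) $D\ne0$ *on* $(a,b)$;
* (J2) $Y(b)\xi=0$ *implies* $PZ(b)\xi=0$;
* (J3) *for some $K$, $G_K(\xi)\ge0$ for all small $\xi$.*

*Strict weak minimizers are characterized in the same way, with $G_K(\xi)>0$ for $\xi\neq0$ in* (J3). *Minimizers of order $k$ are characterized by $G_K(\xi)\ge m|\xi|^k$.*

Quittner's sufficient condition corresponds to $k=2$. If $V_b=\{0\}$, then $dG_0=-q(b)\cdot dp(b)$. The cubic term of (J3) then gives the condition of [BMN] in our setting: $Z(b)\xi\cdot q_{\xi\xi}(b,0)[\xi,\xi]=0$ whenever $Y(b)\xi=0$.

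To my knowledge, the equivalences in Theorems 1 and 2 are new in this generality. For fixed ends, the sufficiency in Theorem 1(b) could also be extracted from the methods of [R, BEK].

Section 6 extends both theorems to strong minimizers and to coupled ends. Section 7 (Theorem 3) settles the critical curves left open in [Q, Proposition 11(i)].

## 3. A monotone family of problems

For $c\in(a,b]$ let
$$X_c=\{h\in W^{1,2}(a,c):h(a)\in V_a,\ h(c)\in V_b\},\qquad I_c(q)=\int_a^cL\,dx+\tfrac\Lambda2(b-c)|q(c)|^2 .$$
Let $\Psi_c$ be the second variation of $I_c$ at $0$. An extremal that returns at $c$ is a critical point of $I_c$ under the boundary conditions of $X_c$.

We use two classical facts; see [H] and [Q, Proposition 9].

* Because $f_{vv}^0>0$, a second variation that is positive on all nonzero vectors of a closed subspace of $W^{1,2}$ is coercive there.
* The second variation of $\int_a^dL$ is coercive on $\{h:h(a)\in V_a,\ h(d)=0\}$ if and only if $D\ne0$ on $(a,d]$. We then call $d$ *regular*.

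**Lemma 1.** *We have $\Psi_c\ge0$ for $c$ near $a$. If $\Psi_{c'}\ge0$ and $a<c<c'$, then $\Psi_c$ is coercive, $c$ is regular, and no extremal with small $\xi\ne0$ returns in $(a,c]$.*

*Proof.* The first claim follows from
$$\Psi_c(h)\ge m\|h'\|_{L^2}^2-C\|h\|_{L^2}^2+\Lambda(b-c)|h(c)|^2$$
and $\|h\|_{L^2}^2\le2(c-a)|h(c)|^2+2(c-a)^2\|h'\|_{L^2}^2$.

Extend $h\in X_c$ by a constant to $\bar h\in X_{c'}$. Then
$$\Psi_c(h)=\Psi_{c'}(\bar h)+\int_c^{c'}(\Lambda-f_{uu}^0)h(c)\cdot h(c)\,dx\ \ge\ \Psi_{c'}(\bar h).\tag{1}$$
Suppose $\Psi_c(h)=0$. Then $h(c)=0$ and $\bar h$ minimizes $\Psi_{c'}$. So $\bar h$ solves the Jacobi equation and vanishes on $[c,c']$, whence $h=0$. Thus $\Psi_c$ is coercive, and in particular $c$ is regular.

If $q=q(\cdot,\xi)$ returns at $t\le c$, let $\bar q\in X_c$ be the constant extension of $q|_{[a,t]}$. By (1), uniformly in $t$ as $\xi\to0$,
$$0=I_t'(q)q\ge\Psi_t(q)-o(1)\|\bar q\|^2\ge\Psi_c(\bar q)-o(1)\|\bar q\|^2 .$$
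For small $\xi$ this forces $\bar q=0$, so $\xi=0$. ∎

### Broken extremals

Let $H(x,q,p)$ be the Legendre transform of $L$ near $0$. The Hamiltonian of $f$ is $C^3$, and $H$ is obtained from it by translating along a $C^3$ solution and subtracting the affine part. Hence $H$ and its flow are $C^2$, and the Hessian of $H$ in $(q,p)$ is $C^1$.

Fix $\ell>0$ such that the second variation is coercive on $W^{1,2}_0$ of every subinterval of length at most $\ell$. Let $d$ be regular, and let
$$d<c_0\le c\le c_2\le\min(b,d+\ell).$$
For small $y,z\in\mathbb R^N$, the inverse function theorem gives a unique small broken extremal $w$ on $[a,c]$ with these properties:

* on $[a,d]$, $w=q(\cdot,\xi)$, where $q(d,\xi)=y$;
* on $[d,c]$, $w$ is the extremal joining $y$ to $z$.

Its momenta are $C^2$ functions of $(c,y,z)$. Put $R^c(y,z)=\int_a^cL(x,w,w')\,dx$. The first variation formula gives
$$\nabla_yR^c=p(d-)-p(d+),\qquad \nabla_zR^c=p(c),\qquad \partial_cR^c=-H(c,z,p(c)).\tag{2}$$
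In particular $R^c(y,z)$ is $C^3$ in $(c,y,z)$. Define
$$\rho_c(\zeta)=I_c(w)=R^c(y,z)+\tfrac\Lambda2(b-c)|z|^2,\qquad \zeta=(y,z)\in\mathbb R^N\times V_b .$$

By (2), *the small nonzero critical points of $\rho_c$ are exactly the points $(q(d,\xi),q(c,\xi))$ with small $\xi\ne0$ whose extremal returns at $c$.* Under (A), solutions depend analytically on their Cauchy data, so each $\rho_c$ is real analytic.

**Lemma 2.** *Let $q\in X_c$ be small in $W^{1,\infty}$, let $\zeta=(q(d),q(c))$, and let $w$ be the corresponding broken extremal. Then*
$$I_c(q)\ge\rho_c(\zeta)+m\|q-w\|^2.\tag{3}$$
*If $c_2=b$, then $u^0$ is a weak minimizer (strict, of order $k$) if and only if $0$ is a local minimizer of $\rho_b$ (strict, with $\rho_b\ge m|\zeta|^k$).*

*Proof.* The function $h=q-w$ satisfies $h(a)\in V_a$ and $h(d)=h(c)=0$. Hence $I_c'(w)h=0$. On such $h$ the second variation is coercive at $0$. By continuity of its coefficients, it is uniformly coercive on a $W^{1,\infty}$-neighbourhood of $0$. Taylor's formula gives (3). Since $\|w\|\le C|\zeta|$, the "if" statements follow.

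Conversely, $w$ is a $W^{1,2}$-limit of admissible $C^1$ variations of $C^1$ norm $O(|\zeta|)$, obtained by rounding the corner. So nonnegativity and growth of order $k$ pass to $\rho_b$. If $\rho_b\ge0$ vanishes at a small $\zeta\ne0$, then $\zeta$ is critical. The corresponding $w$ then has no corner, so $u^0$ is not strict. ∎

**Lemma 3.** *The function $E(c,\zeta)=-\partial_c\rho_c(\zeta)$ is $C^2$. For $c\in[c_0,c_2]$ and small $\zeta$,*
$$m|\zeta|^2\le E(c,\zeta)\le M|\zeta|^2,\qquad|\partial_cE(c,\zeta)|\le M|\zeta|^2 .\tag{4}$$

*Proof.* By (2), $E=H(c,\eta)+\frac\Lambda2|z|^2$, where $\eta=(z,p(c))$. The quadratic part of $H(c,z,p)+\frac\Lambda2|z|^2$ is
$$\tfrac12f^0_{vv}v\cdot v+\tfrac12(\Lambda-f^0_{uu})z\cdot z,\qquad\text{where } p=f^0_{vv}v+f^0_{vu}z .$$
This is positive definite on $V_b\times\mathbb R^N$. The derivative of $\zeta\mapsto\eta$ at $0$ is injective, because a Jacobi field with zero Cauchy data at $c$ vanishes at $d$. This proves the first two inequalities.

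Write $H(c,\eta)=S(c,\eta)\eta\cdot\eta$ with a $C^1$ matrix $S$. Since $\eta$ is $C^2$ and vanishes for $\zeta=0$, we have $|\eta|+|\partial_c\eta|\le C|\zeta|$. The last inequality follows. ∎

## 4. Proof of Theorem 1

The main step produces critical points on a prescribed side of a parameter value. It does not require critical points to be isolated.

**Lemma 4.** *Suppose $\rho_{c_0}(\zeta)\ge m|\zeta|^2$ near $0$. There are $C,\delta>0$ with the following property. If $c_*\in(c_0,c_2]$, $|\zeta_*|<\delta$ and $\rho_{c_*}(\zeta_*)<0$, then for some $c\in[c_0,c_*]$ the function $\rho_c$ has a critical point $\zeta$ with $0<|\zeta|\le C|\zeta_*|$.*

*Proof.* Work in a closed ball $B$ about $0$ on which the hypothesis and (4) hold. Put
$$\nu=2M/m,\qquad \varepsilon=M|\zeta_*|^2,\qquad\theta(c)=\frac{e^{\nu(c_*-c)}-1}\nu,$$
$$W(\zeta)=\max_{c_0\le c\le c_*}\big[\rho_c(\zeta)-\varepsilon\theta(c)\big].$$
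The $c$-derivative of the expression in brackets is
$$e^{-\nu c}\big[\varepsilon e^{\nu c_*}-e^{\nu c}E(c,\zeta)\big].\tag{5}$$
For $\zeta\ne0$, (4) shows that $e^{\nu c}E(c,\zeta)$ is strictly increasing in $c$. So the maximum is attained at a unique point $c(\zeta)$. By Danskin's theorem on maxima with a unique maximizer, $W$ is differentiable at interior points $\zeta\neq0$, with gradient $\nabla\rho_{c(\zeta)}(\zeta)$.

At $\zeta=\zeta_*$, the quantity (5) is nonnegative on $[c_0,c_*]$. Hence
$$W(\zeta_*)=\rho_{c_*}(\zeta_*)<0=W(0).$$
Let $\zeta$ minimize $W$ on $B$. Then $\zeta\ne0$, and $W(\zeta)<0$ gives
$$m|\zeta|^2\le\rho_{c_0}(\zeta)<\varepsilon\theta(c_0)\le C|\zeta_*|^2 .$$
For small $\delta$, the point $\zeta$ is therefore interior to $B$, and $\nabla\rho_{c(\zeta)}(\zeta)=0$. ∎

### Sufficiency in (a) and (b)

Suppose $u^0$ is not a weak minimizer. Let $c_1=\sup\{c\in(a,b]:\Psi_c\ge0\}$, which exceeds $a$ by Lemma 1. Choose
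$$a<d<c_0<c_1\le c_2\le\min(b,d+\ell),$$
with $c_1<c_2<b$ if $c_1<b$. By Lemma 1, $d$ is regular and $\Psi_{c_0}$ is coercive. Thus $\rho_{c_0}(\zeta)=I_{c_0}(w)\ge m|\zeta|^2$ near $0$.

The function $\rho_{c_2}$ is negative at points $\zeta_*$ arbitrarily close to $0$. If $c_1=b$, this is Lemma 2. If $c_1<b$, it follows from (3), because $\Psi_{c_2}$ takes negative values.

For each such $\zeta_*$, continuity gives $c_*\in(c_0,c_2)$ with $\rho_{c_*}(\zeta_*)<0$. Lemma 4 now yields extremals with arbitrarily small $\xi\ne0$ that return in $(a,b)$. This proves (a).

If $u^0$ is a weak minimizer but not a strict one, take $c_2=b$. Then $\rho_b\ge0$ has zeros $\zeta\ne0$ accumulating at $0$. They are critical points, so they give returns at $b$. This proves (b).

### Necessity in (a) and (b)

Assume (A). We use the curve selection lemma [Ł]: if $S$ is semianalytic and $0\in\overline S\setminus S$, there is a real analytic arc $\zeta(t)$ with $\zeta(0)=0$ and $\zeta(t)\in S$ for small $t>0$.

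Let $u^0$ be a weak minimizer. Then $\Psi_b\ge0$, so we may take $c_2=b$. The function $\rho=\rho_b$ is analytic and nonnegative near $0$.

Suppose extremals with $0\ne\xi_n\to0$ return at points $t_n<b$. By Lemma 1, $t_n\to b$. Hence $\nabla\rho_{t_n}(\zeta_n)=0$ for some $0\ne\zeta_n\to0$. By Lemma 3, the matrix $\Sigma=D^2_\zeta E(b,0)$ is positive definite, and
$$\nabla\rho(\zeta_n)=-\int_{t_n}^b\nabla_\zeta E(c,\zeta_n)\,dc=-(b-t_n)\big(\Sigma\zeta_n+o(|\zeta_n|)\big).$$
So for some $\varepsilon>0$ and all large $n$, the point $\zeta_n$ lies in the semianalytic set
$$S=\{\zeta:\ \nabla\rho(\zeta)\cdot\zeta<-\varepsilon|\nabla\rho(\zeta)|\,|\zeta|\}.$$

Take an analytic arc in $S$ issuing from $0$. Its leading Taylor term shows that $\zeta'/|\zeta'|-\zeta/|\zeta|\to0$ as $t\downarrow0$. Therefore $\frac d{dt}\rho(\zeta(t))<0$ for small $t>0$. This contradicts $\rho\ge0=\rho(0)$ and proves the converse of (a).

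If extremals with arbitrarily small $\xi\ne0$ return at $b$, curve selection gives an arc of nonzero critical points of $\rho$ issuing from $0$. Along it $\rho=0$, so $u^0$ is not strict. This proves the converse of (b).

### Part (c)

Assume (c1) and (c2). Apply (b) and Lemmas 1 and 2 with $V_b$ replaced by $\{0\}$. They show that every $d<b$ is regular and that $R^b(y,0)>0$ for small $y\ne0$.

Return to the given $V_b$, and suppose $u^0$ is not a strict weak minimizer. Given a small $r>0$, choose $s\in(0,r)$ such that $\rho_b>0$ on $\{|y|=r,\ |z|\le s\}$. The minimum of $\rho_b$ on $\{|y|\le r,\ |z|\le s\}$ is nonpositive and is attained at some $\zeta\neq0$. At this point $|y|<r$, and
$$z\ne0,\qquad\nabla_y\rho_b=0,\qquad\nabla_z\rho_b=-\lambda z\ \text{ for some }\lambda\ge0.\tag{6}$$
By (2), this contradicts (c2).

Conversely, assume (A) and let $u^0$ be a strict weak minimizer. Then (c1) follows from the converse of (b) with $V_b=\{0\}$. If (c2) fails for arbitrarily small $\xi\ne0$, the set defined by (6) accumulates at $0$. This set is semianalytic, since its last condition can be written as
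$$|z|^2\nabla_z\rho_b=(z\cdot\nabla_z\rho_b)z,\qquad z\cdot\nabla_z\rho_b\le0.$$
Along an analytic arc in it issuing from $0$, $|z|$ increases for small $t$. Thus $\frac d{dt}\rho_b=-\lambda z\cdot z'\le0$, contradicting strictness. ∎

## 5. Proof of Theorem 2

Condition (J1) is necessary by Lemma 1, so we assume it throughout. Fix $d\in(a,b)$ with $b-d\le\ell$. Write $R=R^b$ and $\rho=\rho_b$, and let $R_{yy},R_{yz},R_{zy},R_{zz}$ be the blocks of $D^2R(0)$.

For small $\xi$, put $y=q(d,\xi)$ and $\hat z=q(b,\xi)$. The map $\xi\mapsto y$ is a local diffeomorphism. The integral in $G_K$ equals $R(y,\hat z)$, and by (2)
$$\nabla_yR(y,\hat z)=0,\qquad\nabla_zR(y,\hat z)=p(b,\xi).\tag{7}$$
Taylor's formula at $(y,\hat z)$ therefore gives
$$|G_0(\xi)-\rho(y,P\hat z)|\le C_0|Q\hat z|^2.\tag{8}$$

The matrices $Y(d)$ and $R_{yz}=-\partial p(d+)/\partial z$ are invertible. Differentiating (7), we obtain
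$$R_{yy}y+R_{yz}z=0\iff(y,z)=(Y(d)\xi,Y(b)\xi)\ \text{ for some }\xi,\tag{9}$$
and in that case $R_{zy}y+R_{zz}z=Z(b)\xi$.

**Necessity.** For $K\ge C_0$, (8) gives $G_K(\xi)\ge\rho(y,P\hat z)$. Since $|y|\ge m|\xi|$, Lemma 2 yields all three versions of (J3).

If $Y(b)\xi=0$ and $y=Y(d)\xi$, then $R_{yy}y=0$. The nonnegative form $D^2\rho(0)$ thus vanishes at $(y,0)$, so this vector lies in its kernel. Hence $PZ(b)\xi=PR_{zy}y=0$, which is (J2).

**Sufficiency, step 1: $D^2\rho(0)\ge0$.** Every $c\in(d,b)$ is regular, so $R^c(\cdot,0)\ge0$ near $0$. Letting $c\uparrow b$ in the Hessians gives $R_{yy}\ge0$.

By (9) and (J2), $PR_{zy}$ vanishes on $\ker R_{yy}$. For each $z\in V_b$, the vector $R_{yz}z$ is therefore in the range of $R_{yy}$. So there is $\xi$ with $Y(b)\xi=z$. Completing the square gives
$$D^2\rho(0)[(y,z),(y,z)]=R_{yy}(y-Y(d)\xi)\cdot(y-Y(d)\xi)+Z(b)\xi\cdot z .$$
Since $Qq(b,t\xi)=O(t^2)$, we have $G_K(t\xi)=\frac12t^2Z(b)\xi\cdot z+o(t^2)$. By (J3), $Z(b)\xi\cdot z\ge0$. This proves the claim.

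**Sufficiency, step 2.** Given a small $\zeta=(y,z)\in\mathbb R^N\times V_b$, define $\xi$ by $q(d,\xi)=y$. Consider the extremals from $(d,y)$ to $(b,z)$ and to $(b,\hat z)$. Their initial momenta differ by $\nabla_y\rho(\zeta)$. Hence
$$|Q\hat z|\le|\hat z-z|\le C|\nabla\rho(\zeta)|.\tag{10}$$
Expanding $\rho(y,P\hat z)$ about $\zeta$ and using (8), we obtain
$$G_K(\xi)\le\rho(\zeta)+C_1|\nabla\rho(\zeta)|^2.$$

Put $\tau=2C_1+2$ and $\tilde\zeta=\zeta+\tau\nabla\rho(\zeta)$. By step 1, $\zeta\mapsto\tilde\zeta$ is a local diffeomorphism at $0$, and $D^2\rho\ge-\tau^{-1}I$ near $0$. Taylor's formula gives
$$\rho(\tilde\zeta)\ \ge\ \rho(\zeta)+\tfrac\tau2|\nabla\rho(\zeta)|^2\ \ge\ G_K(\xi)+|\nabla\rho(\zeta)|^2.\tag{11}$$
By (10), $|\tilde\zeta|\le C(|\xi|+|\nabla\rho(\zeta)|)$. So (11) transfers nonnegativity, strict positivity and growth of order $k\geq2$ from $G_K$ to $\rho$. Lemma 2 finishes the proof. ∎

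## 6. Extensions and sharpness

### Strong minimizers

Assume the usual Weierstrass condition:
$$\mathcal E:=L(x,q,\tilde v)-L(x,q,v)-L_v(x,q,v)\cdot(\tilde v-v)\ge0$$
for all $x$, all small $(q,v)$ and all $\tilde v$. It holds, for example, if $f$ is convex in $v$.

*Then every (strict) weak minimizer is a (strict) strong minimizer. Hence Theorems 1 and 2 also characterize these.*

*Proof.* Fix a partition of $[a,b]$ so fine that, on each piece $[s,t]$ and at zero Cauchy data, the matrices $\partial q(t)/\partial p(s)$ and $\partial q(x)/\partial q(s)$, $s\le x\le t$, are invertible. Let $q$ be admissible and uniformly small, and let $w$ be the broken extremal through its values at the nodes.

On each piece, the extremals with the same $p(s)$ as $w$ form a Mayer field with small slope, covering a tube of fixed width. Weierstrass's formula gives
$$I_b(q)-I_b(w)=\int\mathcal E\,dx\ge0.$$
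Where $\mathcal E=0$, also $\partial_v\mathcal E=-L_{vv}(\tilde v-v)=0$, so $\tilde v=v$. Equality therefore forces $q=w$. Finally, $w$ is small in $W^{1,\infty}$, so Lemma 2 applies to it. ∎

### Coupled ends

Consider a constraint $(q(a),q(b))\in V$ with a subspace $V\subset\mathbb R^{2N}$, for example periodicity. Put $U(x)=(u(a+b-x),u(x))$ on $[\frac{a+b}2,b]$. This gives a problem of our type in $\mathbb R^{2N}$, with the diagonal as left subspace and $V$ as right subspace.

The new problem allows $u$ a corner at the midpoint. As in Lemma 2, this does not affect minimality or strictness: corners can be rounded, and a nearby local minimizer has none. So Theorems 1 and 2 apply.

### Every degeneracy occurs

Let $g$ be any smooth germ on $\mathbb R^N$ with $g(\xi)=O(|\xi|^3)$. On $[0,\pi]$, with both ends fixed, let $L$ be the Legendre transform near $0$ of
$$H=\tfrac12(|p|^2+|q|^2)-\tfrac1\pi g(q\sin x+p\cos x).$$
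The argument of $g$ is a first integral, and
$$q(x,\xi)=\xi\sin x-\tfrac x\pi\nabla g(\xi)\cos x,\qquad p(\pi,\xi)=-\xi .$$
Thus $dG_0=-q(\pi)\cdot dp(\pi)=dg$, and $G_K=g+K|\nabla g|^2$. Conditions (J1) and (J2) hold. Apply Theorem 2, together with the first inequality of (11) for $g$ in place of $\rho$. It follows that $0$ is a (strict) weak minimizer exactly when it is a (strict) local minimizer of $g$.

This has three consequences.

1. No test using a bounded number of variations can replace (J3).
2. Hypothesis (A) cannot be weakened to $f\in C^\infty$. For $N=1$ and $g=e^{-1/\xi^2}(2+\sin\xi^{-3})$, the minimizer is strict. But $g'(\xi)<0$ for arbitrarily small $\xi>0$. Then $q(\pi/2,\xi)>0>q(\pi,\xi)$, so these extremals return before $\pi$.
3. Returns cannot be replaced by conjugate points of neighbouring extremals. For $g=\xi_1^4-\xi_1^2\xi_2^2+\xi_2^4$, the minimizer is strict. But at $\xi=(\varepsilon,0)$ the matrix $q_\xi$ is diagonal, and its entry $\sin x+2\varepsilon^2\frac x\pi\cos x$ vanishes in $(0,\pi)$.

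## 7. The twisted rod at the critical load

Notation in this section is independent of the preceding ones. Following [MR, Q], let $A,C>0$ and
$$\Phi(u)=\int_0^1\Big[\tfrac A2\big(u_1'^2+u_2'^2\sin^2u_1\big)+\tfrac C2\big(u_3'+u_2'\cos u_1\big)^2-A\beta\sin u_1\cos u_2\Big]dx .$$
Let $u^0=(\frac\pi2,0,2\pi Mx)$, $\kappa=C/A$ and $\alpha=2\pi M\kappa>0$. The angle $u_3$ is prescribed at both ends. Call an end *clamped* if both $u_1$ and $u_2$ are prescribed there, and *half-clamped* if exactly one is.

For the nine resulting boundary conditions, [Q, Proposition 11(i)] finds $\beta_*(\alpha)$ such that $u^0$ is a minimizer for $\beta>\beta_*$ and is not one for $\beta<\beta_*$. At $\beta=\beta_*$ the answer also depends on $\kappa$.

**Theorem 3.** *Let $\beta=\beta_*$. The following hold for both weak and strong minimizers.*

**(a)** *Let $\gamma=\pi$ if both ends are clamped, and $\gamma=\pi/2$ if one is clamped and the other half-clamped. Here $\beta_*=\alpha^2/4-\gamma^2$. Then $u^0$ is a strict minimizer if*
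$$\kappa>\kappa_*:=\tfrac32-2\gamma^2/\alpha^2 .$$
*If $\kappa\le\kappa_*$, it is not a minimizer, except at $(\alpha,\kappa)=(2\gamma,1)$, where it is a non-strict one.*

**(b)** *Let both ends be half-clamped. Put $\mathcal N=\mathbb Z$ if the same angle is prescribed at both ends, and $\mathcal N=\mathbb Z+\frac12$ otherwise. Here $\beta_*=\max_{n\in\mathcal N}n\pi(\alpha-n\pi)$.*

1. *If the maximum is attained at a single $n$, and $n>0$, then $u^0$ is a minimizer iff $\kappa\ge1$, and a strict one iff $\kappa>1$.*
2. *If it is attained at two positive values of $n$, then $u^0$ is a minimizer iff $\kappa>\frac32$, and it is then strict.*
3. *In the remaining case, $\mathcal N=\mathbb Z$ and $\alpha\le\pi$, it is a minimizer iff $\alpha<\pi$ or $\kappa\ge1$. It is never strict.*

*Proof.* The Lagrangian is convex in $u'$, so by Section 6 it suffices to treat weak minimizers. Here the reduction can be carried out by hand, in the manner of Koiter's post-buckling analysis.

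**Reduction.** Write $u_1=\frac\pi2+v$, $u_2=w$ and $W=\int w'\sin v$. The unique optimal $u_3$ makes $u_3'-w'\sin v$ constant, and it is $C^1$-close to $u_3^0$ when $v,w$ are $C^1$-small. With this choice, $(\Phi(u)-\Phi(u^0))/A$ equals
$$J=\int_0^1\Big[\tfrac12(v'^2+w'^2\cos^2v)+\beta(1-\cos v\cos w)\Big]dx-\alpha W+\tfrac\kappa2W^2 .$$

Use Lambert's equal-area coordinate
$$z=\sqrt{\frac2{1+\cos v\cos w}}\,(\sin v+i\cos v\sin w).$$
Then $|z|^2=2(1-\cos v\cos w)$. For $z=re^{i\varphi}$, the metric $dv^2+\cos^2v\,dw^2$ becomes
$$\frac{dr^2}{1-r^2/4}+r^2(1-r^2/4)\,d\varphi^2.$$
A clamped end has $z=0$, and a half-clamped end lies on a coordinate axis. The form $\sin v\,dw-\frac12\operatorname{Im}(\bar z\,dz)$ is closed and vanishes on both axes. Writing $\bar zz'=s+it$, we therefore have $W=\frac12\int t$ and
$$J=J_2+J_4+\int\frac{|z|^2s^2}{32-8|z|^2},\tag{12}$$
$$J_2=\tfrac12\int\big(|z'|^2-\alpha t+\beta|z|^2\big),\qquad J_4=\tfrac18\int(s^2-t^2)+\tfrac\kappa8\Big(\int t\Big)^2 .$$
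This functional is invariant under rotations of $z$ and under $z(x)\mapsto\overline{z(1-x)}$.

In each case below, $J_2\ge0$ has a finite-dimensional kernel. Split a $C^1$-small $z$ as $z_0+h$, with $z_0$ in the kernel and $h$ orthogonal to it. Taylor's formula and coercivity on the complement give
$$J(z)\ge J(z_0)+J'(z_0)h+m\|h\|^2,\tag{13}$$
where $J(z_0)=J_4(z_0)+O(\|z_0\|^6)$ and $|J'(z_0)h|=O(\|z_0\|^3\|h\|)$.

Hence $0$ is a strict minimizer if $J_4$ is positive on all nonzero kernel elements. It is not a minimizer if $J_4$ is negative on one of them.

We also use two inequalities. First, if $T=\int\chi^2$ and $W=\int\chi\psi$, then Cauchy–Schwarz gives
$$\tfrac12\int\psi^2-\alpha W+\tfrac\kappa2W^2\ge-\frac{\alpha^2T}{2(1+\kappa T)},\tag{14}$$
with equality for $\psi=\alpha\chi/(1+\kappa T)$.

Second, let $\gamma\in\{\pi/2,\pi\}$. Let $y$ be Lipschitz with $|y|<\pi/2$ and $y(0)=0$, and with $y(1)=0$ if $\gamma=\pi$. Then
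$$\int y'^2\ge\frac{\gamma^2T}{1+T},\qquad T=\int\tan^2y .\tag{15}$$
To see this, consider the curve on the unit sphere with latitude $y$ whose longitude has derivative $\gamma\sec^2y/(1+T)$. Its ends are at distance $\gamma$. So the integral of its squared speed, $\int y'^2+\gamma^2/(1+T)$, is at least $\gamma^2$.

**Part (a).** We may assume $z(0)=0$. Substituting $z=e^{i\alpha x/2}\tilde z$ gives $J_2=\frac12\int(|\tilde z'|^2-\gamma^2|\tilde z|^2)$. The kernel consists of the admissible functions $z_0=\varepsilon e^{i\alpha x/2}\sin\gamma x$ with $\varepsilon\in\mathbb C$, and
$$J_4(z_0)=\frac{\alpha^2}{128}(\kappa-\kappa_*)|\varepsilon|^4.$$
Only $\kappa=\kappa_*$ remains.

Put $\sigma=\alpha^2/(4\gamma^2)$ and $z=2\sin y\,e^{i\varphi}$. Applying (14) with $\chi=\tan y$ and $\psi=\varphi'\sin2y$ (and $\psi=0$ where $z=0$) gives $J\ge2\gamma^2j(y)$, where
$$j(y)=\int\big(\gamma^{-2}y'^2+(\sigma-1)\sin^2y\big)-\frac{\sigma T}{1+\kappa T},\qquad T=\int\tan^2y .$$
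Every $C^1$-small $y$ vanishing at the clamped ends gives equality for some small admissible $z$. Indeed, take $\varphi'=\alpha/(2(1+\kappa T)\cos^2y)$ with a suitable constant of integration.

Set $\lambda=3\sigma-1=2\sigma\kappa_*$. We have
$$(\sigma-1)\sin^2y-\sigma\tan^2y=-y^2-\tfrac\lambda3y^4-\tfrac{5\lambda+7}{45}y^6+O(y^8).$$
For $y=\varepsilon\sin\gamma x-\frac\lambda{48}\varepsilon^3\sin3\gamma x$ with $\varepsilon$ real, we get $T=\frac12\varepsilon^2+\frac14\varepsilon^4+O(\varepsilon^6)$. The quartic terms of $j$ cancel, and the coefficient of $\varepsilon^6$ is
$$-\frac{\lambda^2}{576}-\frac{5\lambda+7}{144}+\frac\lambda8-\frac{\lambda^2}{32\sigma}=-\frac{(\sigma-1)^2(\sigma+2)}{64\sigma}.$$
This is negative unless $\sigma=1$.

If $\sigma=1$, then $\kappa=1$, and $j\ge0$ by (15). Equality holds for $\sin y=\varepsilon\sin\gamma x$, since both sides of (15) then equal $\gamma^2(1-\sqrt{1-\varepsilon^2})$. So the minimizer is not strict.

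**Part (b).** Rotate so that $z(0)\in\mathbb R$. The extension $z(-x)=\overline{z(x)}$ is periodic or antiperiodic on $[-1,1]$. Hence $z=\sum_{n\in\mathcal N}c_ne_n$, with $e_n=e^{in\pi x}$ and real $c_n$, and
$$J_2=\tfrac12\sum\big(\beta-n\pi(\alpha-n\pi)\big)c_n^2 .$$
For finite sums,
$$J_4=\frac{\pi^2}8\Big[\kappa\Big(\sum nc_n^2\Big)^2-\sum_{n_1+n_2=n_3+n_4}n_3n_4\,c_{n_1}c_{n_2}c_{n_3}c_{n_4}\Big].\tag{16}$$

*Case 1.* The kernel is $\mathbb Re_n$, and by (12), exactly,
$$J(\varepsilon e_n)=\tfrac18(\kappa-1)n^2\pi^2\varepsilon^4.\tag{17}$$
This settles $\kappa\ne1$.

Let $\kappa=1$. In polar coordinates, the first variation at $\varepsilon e_n\neq0$ has the form $k_1\int\delta r+k_2\int\delta\varphi'$ with constants $k_1,k_2$. The second integral vanishes by the boundary conditions, and $k_1=0$ by (17). Thus $J(z_0)=0$ and $J'(z_0)=0$ in (13). So $0$ is a non-strict minimizer.

*Case 2.* Let the maximizers be $k>0$ and $l=k+1$, so that $J_2=\frac{\pi^2}2\sum(n-k)(n-l)c_n^2$. For $z_0=ae_k+be_l$, put $X=ka^2$ and $Y=lb^2$. By (16),
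$$J_4(z_0)=\tfrac{\pi^2}8\big[(\kappa-1)(X+Y)^2-2XY\big].$$
This settles $\kappa\ne\frac32$.

Let $\kappa=\frac32$ and $X=Y>0$. Take $z=\varepsilon z_0+\varepsilon^3(\mu e_{k-1}+\nu e_{l+1})$. The quartic term of $J$ vanishes. By (12) and (16), the coefficient of $\pi^2\varepsilon^6$ is
$$\mu^2+\nu^2-\tfrac14(2k^2-1)a^2b\,\mu-\tfrac14(2l^2-1)ab^2\,\nu+\tfrac1{64}a^2b^2(a^2+b^2).$$
Its minimum over $\mu,\nu$ is
$$-\tfrac1{16}XY\big[(k-1)X+(k+2)Y\big]=-\tfrac1{16}(2k+1)X^3<0.$$
So $0$ is not a minimizer.

*Case 3.* Here $\beta=0$, and after a rotation we may assume $v(0)=v(1)=0$. The choice $v=0$, $w$ constant gives $J=0$, which excludes strictness. By (14) with $\chi=\tan v$ and $\psi=w'\cos v$,
$$2J\ge\int v'^2-\frac{\alpha^2T}{1+\kappa T},\qquad T=\int\tan^2v .$$
For $\alpha<\pi$ and small $v$, this is nonnegative by Poincaré's inequality. For $\alpha=\pi$ and $\kappa\ge1$, it is nonnegative by (15). For $\alpha=\pi$ and $\kappa<1$, (17) with $n=1$ gives negative values. ∎

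Theorems 1 and 2 also apply to the seven boundary conditions in which both $u_1$ and $u_2$ are free at some end. I have not computed explicit thresholds for those.
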